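\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\htdim}{htdim}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of Mondello's bound on the homotopical dimension
of moduli spaces of stable Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mondello bounded the virtual homotopical dimension of every open union of
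strata of a Deligne--Mumford compactification, at any finite level. We derive
his bound from Harer's theorem by attaching disc bundles and adding Euler
characteristics. The proof gives a homotopical bound also when there are no
marked points.
\end{abstract}

\maketitle

\section*{Introduction}

The moduli space $\M_{g,n}$ of pointed Riemann surfaces is homotopically much
smaller than its real dimension $6g-6+2n$ suggests. Harer \cite{Ha} proved that
its virtual cohomological dimension is $4g-4+n$ if $g,n>0$, is $n-3$ if $g=0$,
and is $4g-5$ if $n=0$. Looijenga conjectured that an affine stratification
with few layers accounts for these numbers, and Roth and Vakil \cite{RV}
extended the conjecture to several open subsets of the Deligne--Mumford
compactification $\Mbar_{g,n}$.

Mondello \cite[Theorem 2.6]{Mo} established the homotopical bounds that these
conjectures predict. His theorem applies to any open union of strata of
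$\Mbar_{g,n}$, or of the compactified moduli space with any finite level
structure. If the surfaces in this open set have at most $k$ rational
components, then $4g-4+n+k$ bounds its virtual homotopical dimension when
$n>0$, and its virtual cohomological dimension when $n=0$.

The aim of this note is to give a simpler proof of that theorem
(Theorem~\ref{thm:main}), with the homotopical conclusion for all $n\geq 0$.
The best known cases are the following.

\begin{corollary}\label{cor:table}
For $2g-2+n>0$, the virtual homotopical and cohomological dimensions of the
following moduli spaces are bounded as shown.
\begin{center}
\begin{tabular}{l|c|c}
Stable Riemann surfaces & moduli space & upper bound\\
\hline
irreducible & $\M^{irr}_{g,n}$ & $4g-3+n$\\
of compact type & $\M^{ct}_{g,n}$ & $5g-6+2n$\\
with rational tails ($g,n>0$) & $\M^{rt}_{g,n}$ & $4g-5+2n$\\
with at most $k$ rational components & $\M^{\leq k}_{g,n}$ & $4g-4+n+k$
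\end{tabular}
\end{center}
\end{corollary}

Harer's theorem controls each stratum, so the problem is to pass from the
strata to their union. In \cite{Mo} this is done by reconstructing the homotopy
type of the union. Real oriented blow-ups give torus bundles indexed by chains
of strata, and these are assembled into a simplicial space. A compatible system
of neighbourhoods and the \v{C}ech--Segal construction identify its
realization, and a spectral sequence treats the case $n=0$. The construction
has to be adapted to self-intersecting boundary components and to group actions.

None of this is needed for the bound. Call the difference between the dimension
of a manifold and its homotopical dimension its \emph{homotopical codimension}.
Our proof consists of two observations.
\begin{itemize}
\item[-] If a closed submanifold and its complement both have homotopical
codimension at least $\delta$, then so does the ambient manifold. This takes a
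single tubular neighbourhood, and a finite group action costs nothing.
\item[-] By Harer's theorem, the moduli space of a punctured surface has
homotopical codimension at least $-\chi$, or $-\chi-1$ in genus zero. The Euler
characteristic $\chi$ is additive over components, so the same number
$2g-2+n-k$ works for all the strata.
\end{itemize}
Subtracting $2g-2+n-k$ from $6g-6+2n$ gives the result.

Like Mondello, we use two facts about moduli spaces: the existence of smooth
level structures, and Harer's theorem in equivariant form. Both are published,
and the proof is complete at the end of Section~\ref{sec:moduli}. The optional
Appendix~\ref{app} shows that the equivariant form follows quickly from the
numerical statement recalled above.

\subsection*{Attributions}
The plan of passing to a smooth level and applying Harer's theorem to the strata
is Mondello's, as is the observation that genus zero accounts for the term $k$.
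Proposition~\ref{prop:disc} is a standard piece of differential topology, the
cellular form of the Gysin sequence. Arbarello and Cornalba \cite{AC} read
Harer's theorem as a codimension statement, through cohomology with compact
supports. The closest later work is Looijenga's preprint
\cite[Theorem 0.6]{Lo12}, which estimates the contribution of each stratum to
the cohomology of constructible sheaves and states the homotopical bound as a
consequence. It rests on an estimate for constructible sheaves that is stronger
than Harer's theorem; the resulting sheaf-theoretic bound is still treated as
conjectural in \cite{Ch}, and we make no use of it.

\section{Smooth manifolds and closed submanifolds}\label{sec:disc}

Let $G$ be a discrete group. A \emph{$G$-complex} is a CW-complex built from
equivariant cells $G/H\times D^i$, and a \emph{$G$-equivalence} is an
equivariant homotopy equivalence.

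\begin{definition}
For a $G$-space $X$, let $\htdim_G X$ be the least dimension of a $G$-complex
that is $G$-equivalent to $X$. If $X$ is a manifold, its \emph{homotopical
codimension} is $\delta_G(X)=\dim_\R X-\htdim_G X$.
\end{definition}

We use two textbook facts (see \cite[Chapters I and II]{tD} for the
equivariant background).
\begin{itemize}
\item[(a)] Attaching equivariant cells of dimension at most $d$ preserves the
condition $\htdim_G\leq d$, by cellular approximation and the gluing lemma.
With simplicial approximation, the same argument makes every $G$-complex
$G$-equivalent to a simplicial one of no larger dimension.
\item[(b)] For $G$ finite, $G$-vector bundles are homotopy invariant. Thus
pulling back along a $G$-equivalence induces $G$-equivalences of disc, sphere
and frame bundles, and a bundle over $G/H\times D^i$ has the form
$G\times_H(D^i\times V)$ for a representation $V$ of $H$.
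\end{itemize}

\begin{proposition}\label{prop:disc}
Let a finite group $G$ act smoothly on a manifold $X$. Let $Z\subset X$ be an
invariant submanifold of codimension $c>0$ which is a closed subset. Then
\[
\delta_G(X)\geq\min\{\delta_G(X\setminus Z),\ \delta_G(Z)\}.
\]
\end{proposition}

\begin{proof}
Take an invariant tubular neighbourhood of $Z$ \cite[Theorem VI.2.2]{Br}, and
inside it a disc bundle $D\to Z$ thin enough to be closed in $X$. Let $S$ be
its sphere bundle. Then $X=X'\cup_S D$, where $X'=X\setminus(D\setminus S)$ is
an equivariant deformation retract of $X\setminus Z$.

Choose a $G$-equivalence $\phi:K\to Z$ from a $G$-complex of dimension
$\htdim_G Z$. By (b) and the gluing lemma, $X$ is $G$-equivalent to
$X'\cup_{\phi^*S}\phi^*D$. This space is obtained from $X'$ by attaching, for
each cell $G/H\times D^i$ of $K$ in order of dimension, a piece
$G\times_H(D^i\times D(V))$ along its boundary. Here $D^i\times D(V)$ is a ball
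of dimension $i+c$ with a linear action of $H$, so it has an invariant
triangulation. Now (a) gives
\[
\htdim_G X\leq\max\{\htdim_G(X\setminus Z),\ \htdim_G Z+c\},
\]
and we subtract both sides from $\dim_\R X$.
\end{proof}

\section{Moduli spaces of stable Riemann surfaces}\label{sec:moduli}

Let $\Sigma$ be an oriented surface of genus $g$ with $n$ punctures, where
$-\chi(\Sigma)=2g-2+n>0$. Let $\T_{g,n}$ be its Teichm\"uller space and
$\Gamma_{g,n}$ its pure mapping class group. We write $\Gamma_{g,[n]}$ for the
mapping class group that may permute the punctures.

For a subgroup $\Gamma^\mu\subset\Gamma_{g,n}$ of finite index, let
$\Mbar^\mu_{g,n}$ be the normalization of $\Mbar_{g,n}$ in the cover
$[\T_{g,n}/\Gamma^\mu]$. It may have isotropy and it may be singular. Its
underlying space is the quotient by $\Gamma^\mu$ of the augmented Teichm\"uller
space (see \cite{HV}), which is the union of the disjoint pieces
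\[
\T_\sigma=\prod_i\T_{h_i,m_i}.
\]
Here $\sigma$ runs over the isotopy classes of multicurves on $\Sigma$,
including the empty one, and the $i$-th component of $\Sigma\setminus\sigma$
has genus $h_i$ and $m_i$ punctures. The \emph{strata} of $\Mbar^\mu_{g,n}$ are
the images of the $\T_\sigma$. The curves of $\sigma$ correspond to the nodes,
and the indices with $h_i=0$ to the rational components.

Fix a nonempty set $\Ss$ of strata whose union $\Mbar_\Ss$ is open in
$\Mbar^\mu_{g,n}$. Let $rc(\Ss)$ be the largest number of rational components
of a surface in $\Mbar_\Ss$.

Our first input is the existence of a subgroup
$\Gamma^\lambda\subset\Gamma^\mu$ of finite index for which
$\Mbar^\lambda_{g,n}$ is a complex manifold. This goes back to \cite{Lo94,BP};
in this form it is part (iii) of the main theorem of \cite{HV}. The manifold
condition means that the stabilizer in $\Gamma^\lambda$ of each point of each
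$\T_\sigma$ is generated by powers of the Dehn twists along the curves of
$\sigma$. Local coordinates are then obtained by taking roots of the smoothing
parameters of the nodes, so the strata are submanifolds. The condition is
preserved by conjugation and by finite intersections, so we may take
$\Gamma^\lambda$ normal in $\Gamma^\mu$. Let $X$ be the preimage of $\Mbar_\Ss$
in $\Mbar^\lambda_{g,n}$. It is a manifold on which the finite group
$G=\Gamma^\mu/\Gamma^\lambda$ acts smoothly.

Our second input is Harer's theorem in equivariant form.

\begin{theorem}[\cite{Ha,AMP,CJLS}]\label{thm:harer}
For $2h-2+m>0$, the space $\T_{h,m}$ is $\Gamma_{h,[m]}$-equivalent to a
$\Gamma_{h,[m]}$-complex $K_{h,m}$ of dimension at most $4h-4+m$ if $h>0$, and
at most $m-3$ if $h=0$.
\end{theorem}

\begin{remark}
In \cite{AMP} (for $m=0$) and \cite{CJLS} (for $m>0$) this is phrased as the
existence of a classifying space for proper actions of dimension
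$\vcd\Gamma_{h,[m]}$; every such space is equivariantly equivalent to
$\T_{h,m}$. The version quoted in \cite{Mo} is Harer's spine for the pure group,
whose dimension count is corrected in \cite{CJLS2}. Since the symmetries of a
stratum can permute the branches at the nodes, the full group is the one needed
to apply either argument to orbifolds.
\end{remark}

\begin{theorem}\label{thm:level}
We have $\htdim_G X\leq 4g-4+n+rc(\Ss)$.
\end{theorem}

\begin{proof}
Put $\delta=2g-2+n-rc(\Ss)$. As $\dim_\R X=6g-6+2n$, we must show that
$\delta_G(X)\geq\delta$. Let $Z_\nu\subset X$ be the submanifold of surfaces
with exactly $\nu$ nodes. It is closed in the open subset
$Z_0\cup\dots\cup Z_\nu$ of $X$. By Proposition~\ref{prop:disc} and induction
on $\nu$, it suffices to prove $\delta_G(Z_\nu)\geq\delta$ for each nonempty
$Z_\nu$.

We have $Z_\nu=\left(\coprod_\sigma\T_\sigma\right)/\Gamma^\lambda$, where
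$\sigma$ runs over the multicurves with $\nu$ curves whose stratum belongs to
$\Ss$. Take each $K_{h,m}$ simplicial, and let $K_\sigma$ be
$\prod_iK_{h_i,m_i}$, barycentrically subdivided. An element of $\Gamma^\mu$
carries one $\T_\sigma$ to another by permuting the factors and applying
elements of the groups $\Gamma_{h_i,[m_i]}$. The same rule makes
$\coprod_\sigma K_\sigma$ a $\Gamma^\mu$-complex, and the products of the
equivalences of Theorem~\ref{thm:harer} form a $\Gamma^\mu$-equivalence with
$\coprod_\sigma\T_\sigma$. Hence $Z_\nu$ is $G$-equivalent to the $G$-complex
$\left(\coprod_\sigma K_\sigma\right)/\Gamma^\lambda$. Finally,
$\dim_\R\T_{h,m}=6h-6+2m$ and $\chi(\Sigma\setminus\sigma)=\chi(\Sigma)$, so
\[
\dim_\R\T_\sigma-\dim K_\sigma\ \geq\ \sum_i(2h_i-2+m_i)-\#\{i: h_i=0\}
\ \geq\ -\chi(\Sigma)-rc(\Ss)=\delta.\qedhere
\]
\end{proof}

It remains to divide by $G$. As in \cite{Mo}, \emph{virtual homotopical
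dimension} at most $d$ means homotopy equivalence to a complex of finite groups
of dimension at most $d$. Such a complex has \emph{virtual cohomological
dimension} at most $d$. That is, its cohomology vanishes above degree $d$ for
every local system in which the orders of the isotropy groups are invertible
(no restriction if there is no isotropy).

\begin{theorem}\label{thm:main}
Let $g,n\geq0$ with $2g-2+n>0$, and let $\Gamma^\mu\subset\Gamma_{g,n}$ be any
subgroup of finite index. Every nonempty open union of strata
$\Mbar_\Ss\subset\Mbar^\mu_{g,n}$ has virtual homotopical dimension, and hence
virtual cohomological dimension, at most $4g-4+n+rc(\Ss)$. The same number
bounds the homotopical dimension of its coarse space.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:level} gives a $G$-equivalence $Y\to X$ from a simplicial
$G$-complex of at most this dimension. It induces equivalences $Y/G\to X/G$ and
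$[Y/G]\to[X/G]$, and $X/G$ is the coarse space of $\Mbar_\Ss$.

The orbifold $[X/G]$ differs from $\Mbar_\Ss$ only by extra isotropy along the
boundary, which we remove as follows. Write $\Mbar_{g,n}=[P/U]$, where $U$ is a
unitary group and $P$ is the manifold of unitary frames of the bundle with
fibres $H^0(C,\omega_C(\sum p_i)^{\otimes3})$. Let $P_X$ and $P_Y$ be the
pull-backs of $P$ to $X$ and $Y$. Over each chart of $\Mbar_{g,n}$, the
normalization at level $\mu$ is the quotient by $G$ of the one at level
$\lambda$. So $\Mbar_\Ss=[(P_X/G)/U]$. By (b), the map $P_Y\to P_X$ is a
$(G\times U)$-equivalence, and therefore $\Mbar_\Ss$ is homotopy equivalent to
$[(P_Y/G)/U]$. This is a complex of groups over $Y/G$: over a simplex $\Delta$
of $Y$, the bundle $P_Y$ is $\Delta\times U$ with the stabilizer $H$ of $\Delta$
acting through a homomorphism $H\to U$, and the group attached to $\Delta$ is
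the image of $H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:table}]
In the first and last rows, $rc\leq1$ and $rc\leq k$. In the other two rows the
dual graph, with a leg for each marked point, is a tree in which every rational
vertex has valence at least three. A tree with $\ell\geq2$ leaves has at most
$\ell-2$ such vertices. Leaves come from marked points or from components of
positive genus. Hence $rc\leq g+n-2$ for compact type, and $rc\leq n-1$ for
rational tails.
\end{proof}

\appendix
\section{About the equivariant form of Harer's theorem}\label{app}

We deduce Theorem~\ref{thm:harer} from Harer's values of $\vcd\Gamma_{h,m}$.
The method, which bounds Bredon cohomology through the Weyl groups of finite
subgroups, is that of Aramayona and Mart\'{\i}nez-P\'erez \cite{AMP}. We use the
complex dimension of fixed loci in place of the length of finite subgroups, and
this removes the analysis of those subgroups carried out in \cite{AMP,CJLS}.

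Put $\Gamma=\Gamma_{h,[m]}$, $\T=\T_{h,m}$ and $e=\max\{h-1,0\}$. The goal is
$\htdim_\Gamma\T\leq\dim_\C\T+e$.

A \emph{fixed locus} is the fixed set $F\subset\T$ of a finite subgroup of
$\Gamma$. Let $H_F$ be its pointwise stabilizer, let $W_F=N_\Gamma(H_F)/H_F$,
and let $F'$ be the union of the fixed loci strictly contained in $F$. The sets
$F\setminus F'$ partition $\T$. Every point of $F\setminus F'$ has stabilizer
$H_F$, so $W_F$ acts freely there.

It is classical that $F$ is a complex submanifold isomorphic to the
Teichm\"uller space $\T_{h',m'}$ of the quotient of the surface by $H_F$, with
the branch points also marked, and that $W_F$ is commensurable with
$\Gamma_{h',m'}$ (see \cite{MH} and \cite[Proposition 2.3]{Ma}). As $h'\leq h$,
Harer's values give
\begin{equation}\label{eq:vcd}
\vcd W_F\leq\dim_\C F+e.
\end{equation}

Fix an invariant triangulation of $\T$ in which the fixed loci are subcomplexes
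\cite{Il}. For a subgroup $W\subset W_F$ and a $W$-module $M$, write
$H^*_W(-;M)$ for the cohomology of $\Hom_W(C_*(-),M)$, where $C_*$ denotes
simplicial chains.

\begin{proposition}\label{prop:fixed}
For all such $F$, $W$ and $M$, we have $H^i_W(F,F';M)=0$ when $i>\dim_\C F+e$.
\end{proposition}

\begin{proof}
We use induction on $\dim_\C F$. First we reduce to torsion-free $W$, by
Serre's argument. The complex $C_*(F,F')$ is bounded and free over $\Z W$, so
the functor $H^i_W(F,F';-)$ is right exact for the largest $i$ at which it is
nonzero. If $W_0\subset W$ is torsion-free of finite index, then $M$ is a
quotient of $\mathrm{Ind}_{W_0}^WM\cong\mathrm{Coind}_{W_0}^WM$. So in that
degree $H^i_{W_0}(F,F';M)$ surjects onto $H^i_W(F,F';M)$, and we may replace
$W$ by $W_0$.

Now $W$ acts freely on the contractible space $F$. By \eqref{eq:vcd}, the group
$H^i_W(F;M)=H^i(W;M)$ vanishes for $i>\dim_\C F+e$. Filter $F'$ by the dimension
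of its fixed loci. The graded pieces of $\Hom_W(C_*(F'),M)$ are products of
complexes $\Hom_{W_1}(C_*(E,E'),M)$, where $E\subsetneq F$ is a fixed locus and
$W_1$ is its stabilizer in $W$. The group $W_1$ embeds in $W_E$ because it acts
freely, and $\dim_\C E\leq\dim_\C F-1$. By induction, $H^i_W(F';M)=0$ for
$i>\dim_\C F-1+e$. The exact sequence of the pair $(F,F')$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harer}]
Filter $\T$ in the same way. The graded pieces of its Bredon cochain complex
with coefficients $\underline{M}$ are products of complexes
$\Hom_{W_F}(C_*(F,F'),\underline{M}(\Gamma/H_F))$. By
Proposition~\ref{prop:fixed}, the Bredon cohomology of $\T$ vanishes above
degree $d=\dim_\C\T+e$ for all coefficients. The Eilenberg--Ganea theorem for
proper actions \cite{LM} says that a classifying space for proper actions with
this property has a model of dimension $\max\{3,d\}$. This settles the case
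$d\geq3$.

If $d\leq2$, then $h\leq1$, so $e=0$ and the coarse space of $\M_{h,m}$ is
affine. Choose a torsion-free normal subgroup $\Gamma_0\subset\Gamma$ of finite
index, contained in $\Gamma_{h,m}$. Then $\T/\Gamma_0$ is a smooth affine
variety of dimension $d$. It has a $\Gamma/\Gamma_0$-invariant strictly
plurisubharmonic exhaustion, which a small invariant perturbation makes a Morse
function \cite{Wa}. As in \cite{AF}, all indices are at most $d$. Equivariant
Morse theory \cite{Wa} gives $\htdim_{\Gamma/\Gamma_0}(\T/\Gamma_0)\leq d$, and
we pass to universal covers.
\end{proof}

\end{document}
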